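\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fil}{fil}

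\title{Lifts of points on varieties and exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove square root cancellation, with the best possible constant, for exponential sums over Galois rings on varieties of any dimension $n$. The sums run over the Teichm\"uller points of a lift of Frobenius. Suppose that the lift is ordinary and that the gradient of the function is large enough at infinity. Then the $L$-function attached to a character of order $p^l$ is pure, and its degree is $p^{n(l-1)}$ times the number of critical points of the function modulo $p$. This applies to canonical lifts of ordinary abelian varieties, and to a dense open subset of every smooth projective scheme over the Witt vectors. It extends work of Kumar, Helleseth and Calderbank, Li, Voloch and Walker, and Blache on curves, and of Liu and Wei on tori.
\end{abstract}

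\maketitle

\setcounter{section}{-1}
\section{Introduction}

Most uses of additive character sums over finite fields rest on two theorems: that of Weil for curves, and that of Deligne in higher dimension (\cite[8.4]{del1}, \cite{katz}). The first one has a well developed counterpart over Galois rings. Let $k=\F_q$ have characteristic $p$, let $W=W(k)$, let $\TT\subset W$ be the set of Teichm\"uller representatives, and let $\psi$ be a character of $\Z_p$ of order $p^l$. If $f\in W[x]$ has degree $d$ prime to $p$ and unit leading coefficient, Kumar, Helleseth and Calderbank \cite{khc} showed that
$$\left|\sum_{x\in\TT}\psi(\Tr f(x))\right|\leq (p^{l-1}d-1)\,q^{\frac12}.$$
Li \cite{li} treated rational functions, and Voloch and Walker \cite{vw1,vw2} treated elliptic curves and some plane curves. Blache \cite{bla} treated all curves, replacing $\TT$ by the image of a lift of points. In higher dimension, the only bounds we know of concern the multiplicative lift on a torus or an affine space; they go back to Liu and Wei \cite{lw}. Our aim is a counterpart of Deligne's theorem over Galois rings, on varieties of any dimension.

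\medskip

Let $\UU$ be the complement of an ample divisor in a smooth projective $W$-scheme of relative dimension $n$, and let $U$ be its special fibre. A lift $\phi$ of Frobenius gives a lift of points $\tau:U(k)\to\UU(W)$. It is called ordinary when $d\phi/p$ is invertible. Our main result (theorem \ref{main}) concerns an ordinary lift and a function $f$ on $\UU$ whose gradient at infinity is somewhat larger than the $p$-th root of the size allowed for $f$. It states that for every $l\geq2$
\begin{equation}\label{bound}
\left|\sum_{P\in U(k)}\psi\big(\Tr f(\tau(P))\big)\right|\leq p^{n(l-1)}\,\mu(f)\,q^{\frac n2},
\end{equation}
where $\mu(f)$ is the number of critical points of $f$ modulo $p$. The constant is exactly the degree of the $L$-function, and all the reciprocal roots have modulus $q^{n/2}$. The hypothesis on $f$ does not depend on $l$. On the canonical lift of an ordinary abelian variety, $\tau(P)$ is a torsion point, and the hypothesis holds for every function with a smooth polar divisor, a pole order $d$ prime to $p$ and a smooth leading term, as soon as $(p-1)d\geq3$ (corollary \ref{abelian}). On an arbitrary variety there is an ordinary lift on a dense open subset, and the hypothesis holds for a general function of large degree (corollary \ref{every}).

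\medskip

The affine line shows where the constant comes from. The lift turns $f$ into a Witt vector $a=(a_0,\dots,a_{l-1})$ of functions on $U$, and such a vector has a differential $\omega_a=\sum a_j^{p^{l-1-j}-1}da_j$. For the set $\TT$ one finds $\omega_a=x^{N-1}f'(x)^Ndx$, with $N=p^{l-1}$. This form has $Nd-1$ zeros, which is the constant of \cite{khc}. We show in any dimension that the degree of the $L$-function is the number of zeros of $\omega_a$, provided that $\omega_a$ is large at infinity compared with $a$ (theorem \ref{witt}).

\medskip

On a curve it is enough to compute conductors. In higher dimension the corresponding formulas \cite{kato,abs} require the ramification to be clean in the sense of Kato. Our Witt vectors are not clean, even on abelian varieties: the leading term of $\omega_a$ vanishes wherever that of $f$ does. Instead of blowing up, we follow a vector field $\theta$ with $\omega_a(\theta)=1$, whose flow makes sense up to order $p-1$. Gradient flows at infinity are a classical tool for complex polynomials \cite{bro}. For polynomials over finite fields, hypotheses of a similar kind were introduced by Adolphson and Sperber \cite{ads}, and the ratio $1/p$ occurs in the work of Rojas-Le\'on \cite{rl}. We turn the flow into cohomological information by the method of Abbes and Saito \cite{abs}, who kill ramification on a dilatation of the diagonal and read off the Euler characteristic as a self-intersection. The new point is to replace their dilatation by a thin curved tube around the flow lines.

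\medskip

Let us compare \eqref{bound} with the earlier bounds. The constant of \cite{bla} contains a term coming from the poles of the lift. Ours depends only on the reduction of $f$, and on a torus it agrees with the degree found in \cite{lw}. Two limitations remain. Like the bounds for curves, \eqref{bound} says nothing unless $p^{l-1}<q^{1/2}$. Also, for a lift that is not ordinary we obtain purity and the degree only for general functions, of degree large in terms of $l$ (theorem \ref{any}).

\medskip

Here is the plan. Section 1 defines the summation sets and gives the two main examples. Section 2 bounds the poles of the lift, uniformly in $l$. Section 3 proves the theorem on Witt vectors; it makes no use of lifts and can be read on its own. Section 4 checks its hypotheses, and section 5 states the bounds.

\bigskip

\centerline{\sc Notations}

\medskip

We write $k_\nu$ for the extension of degree $\nu$ of $k$, and $\Tr$ for the trace from $W(k_\nu)$ to $\Z_p$. The character $\psi$ has order $p^l$, so that our sums depend only on values in the Galois ring $W_l(k_\nu)$. We put $N=p^{l-1}$.

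Let $A$ be a ring of characteristic $p$. On $W_l(A)$ we have the Frobenius $F$, the Verschiebung $V$ and the representatives $[g]=(g,0,\dots,0)$. They satisfy
$$FV=VF=p,\qquad a\cdot Vb=V(Fa\cdot b),\qquad Va\cdot Vb=pV(ab).$$
For an ideal $\mathfrak b$ of $A$, the vectors with all components in $\mathfrak b$ form an ideal $W_l(\mathfrak b)$. The {\it differential} of $a\in W_l(A)$ is
$$\omega_a=\sum_{j=0}^{l-1}a_j^{p^{l-1-j}-1}da_j .$$
It is additive in $a$ \cite{ser}, and $\omega_{Fa}=0$.

Let $z$ be a point of a smooth variety $X$, and $M$ an effective divisor. We denote by $\fil_M$ the set of Witt vectors $a$ of rational functions such that $a_j^{p^{l-1-j}}\in\OO_X(M)_z$ for all $j$. It is a group, because the addition polynomials are isobaric. From $p^j=F^jV^j$ we get
\begin{equation}\label{pfil}
p^j\fil_M\subset F^j\fil_{M'}\qquad\text{if }M\leq p^jM'.
\end{equation}

\section{Teichm\"uller subsets}

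Let $\XX$ be a smooth projective $W$-scheme with geometrically connected fibres of dimension $n\geq1$. Let $\DD$ be an ample effective divisor, flat over $W$, and put $\UU=\XX\setminus\DD=\Spec B$. The special fibres of $\XX$, $\DD$, $\UU$ are written $X$, $\Delta$, $U=\Spec B_0$, and $D$ is the reduced divisor underlying $\Delta$. A {\it function of degree $d$} is an element of $\Gamma(\XX,\OO(d\DD))\subset B$.

Let $\hat B$ be the $p$-adic completion of $B$. The weak completion $B^\dagger\subset\hat B$ consists of the series $\sum p^jQ_j$, where $Q_j$ is a polynomial of degree $O(j+1)$ in a fixed set of generators of $B$. A {\it lift of Frobenius} is an endomorphism $\phi$ of $\hat B$ which preserves $B^\dagger$, and which induces the Frobenius maps of $W$ and of $B_0$.

By the lemma of Dwork and Cartier, for every $g\in\hat B$ there is a vector in $W(\hat B)$ with ghost components $g,\phi(g),\phi^2(g),\dots$. Reducing its components modulo $p$, we get a morphism of $W$-algebras
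$$s:\hat B\to W(B_0),\qquad F\circ s=s\circ\phi,$$
whose first component is reduction modulo $p$. We also write $s$ for its truncation at length $l$. This truncation is a morphism of the kind used in \cite[section 1]{bla}.

\begin{definition}
For $P\in U(k_\nu)$, let $\tau(P)\in\UU(W(k_\nu))$ be the point given by $g\mapsto s(g)(P)$. The image of $\tau$ is the {\it Teichm\"uller subset} of $\phi$. For $f\in B$ we put
$$S_\nu(f)=\sum_{P\in U(k_\nu)}\psi\big(\Tr f(\tau(P))\big),\qquad L(f,T)=\exp\sum_{\nu\geq1}S_\nu(f)\frac{T^\nu}{\nu}.$$
\end{definition}

By construction $f(\tau(P))=s(f)(P)$, so $S_\nu(f)$ is the sum attached to the Witt vector $s(f)$.

The map $p^{-1}\phi^*$ on differentials reduces to a $p$-linear map $\xi:\Omega^1_U\to\Omega^1_U$, which extends to rational forms. The {\it rank} of $\xi^j$ at a geometric point is the dimension of the space spanned there by the forms $\xi^j(dg)$, $g\in B_0$. Following Mochizuki \cite{moc}, we call $\phi$ {\it ordinary} if $\xi$ has rank $n$ everywhere on $U$.

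\begin{lemma}\label{xi}
i) For $f\in B$ with reduction $\bar f$, the differential of $s(f)\in W_l(B_0)$ is $\xi^{l-1}(d\bar f)$.

ii) The locus where $\xi^{l-1}$ has rank at most $r$ has dimension at most $r$.
\end{lemma}

\begin{proof}
For i), differentiate the identity $\phi^{l-1}(f)=\sum p^ja_j^{p^{l-1-j}}$ which defines the components of $s(f)$, and divide by $p^{l-1}$.

For ii), let $Z\subset U\otimes\bar k$ be a smooth irreducible locally closed subvariety of dimension $r'$. Choose $g_1,\dots,g_{r'}\in B$ whose differentials are independent on $Z$. The form $\omega_a$ is closed, and the Cartier operator sends it to the differential of $(a_0,\dots,a_{l-2})$. This operator is multiplicative. On $Z$, its $(l-1)$-th power therefore sends $\omega_{s(g_1)}\wedge\dots\wedge\omega_{s(g_{r'})}$ to $dg_1\wedge\dots\wedge dg_{r'}\neq0$. So the rank of $\xi^{l-1}$ at a general point of $Z$ is at least $r'$.
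\end{proof}

\begin{example}\label{exab}
Let $\XX$ be the canonical lift of an ordinary abelian variety $X$. Frobenius lifts to the whole of $\XX$, compatibly with the group law \cite[appendix]{ms}. The map $\tau$ is then defined on $X(k)$ and is a homomorphism, so its values are torsion points. For $n=1$ it is the lift used in \cite{vw1}. The determinant of $\xi$ is a section of a trivial line bundle on $X$, and it is nonzero by lemma \ref{xi}. Hence $\xi$ has rank $n$ on all of $X$.
\end{example}

\begin{example}\label{exgen}
Let $\XX$ be arbitrary. Choose a hypersurface section $\Delta$ of $X$ whose complement carries units $u_1,\dots,u_n$ such that the $du_i$ form a basis of $\Omega^1_U$. If its degree is large, $\Delta$ lifts to a divisor $\DD$. Lift the $u_i$ to $B$. They define a map $\UU\to\A^n_W$ which is \'etale along $U$. The pair $(B^\dagger,pB^\dagger)$ is henselian \cite{ete}, so there is a unique lift of Frobenius with $\phi(u_i)=u_i^p$. It is ordinary, since $\xi$ fixes $du_i/u_i$. Its Teichm\"uller subset consists of the points at which all the $u_i$ take values in $\TT$.
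\end{example}

\section{The poles of the coordinate functions}

Let $z$ be a closed point of $D$. Put $\OO=\OO_{\XX,z}$ and $\OO_0=\OO/p\OO$, and let $t$ be a local equation of $\DD$. We use the same letter for its reduction. The ring $\OO[1/t]$ is a localization of $B$, and $s$ extends to a morphism $\OO[1/t]\to W_l(\OO_0[1/t])$. For integers $b,c\geq0$ put
$$I_c(b)=\sum_{j\geq0}p^j[t]^{-b-cj}\,VW_l(\OO_0),\qquad \RR_c=W_l(\OO_0)+I_c(c).$$
These groups do not depend on the choice of $t$, and they increase with $c$. The rule $Va\cdot Vb=pV(ab)$ shows that $\RR_c$ is a ring, in which $I_c(c)$ is a nilpotent ideal with quotient $\OO_0$. Its shape is suggested by \cite[theorem 2.1]{bla}.

\begin{proposition}\label{order}
There is an integer $c\geq0$, independent of $z$ and $l$, such that:

i) $s(\OO)\subset\RR_c$;

ii) if $\phi$ is ordinary, the $\OO_0$-module spanned by $\xi^{l-1}(\Omega^1_{X,z})$ contains $t^{cN}\Omega^1_{X,z}$.

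In example \ref{exab} one can take $c=0$.
\end{proposition}

\begin{proof}
The last assertion holds because there $\phi$ is defined on all of $\XX$ and $\xi$ has rank $n$ on all of $X$.

For ii), choose $c$ such that the span of $\xi(\Omega^1_{X,z})$ contains $t^c\Omega^1_{X,z}$ for all $z$. Since $\xi$ is $p$-linear, induction gives the assertion with the exponent $c(1+p+\dots+p^{l-2})\leq cN$.

For i) we may replace $\DD$ by a multiple, and so assume that it is a hyperplane section. Let $y_1,\dots,y_m\in B$ be the affine coordinates, numbered so that we can take $t=1/y_1$. The elements $\delta_i=(\phi(y_i)-y_i^p)/p$ lie in $B^\dagger$. Choose $c$ such that
$$\delta_i=\sum_j p^jQ_{ij}(y_1,\dots,y_m),\qquad\deg Q_{ij}\leq c(j+1).$$
In $W(B_0)$ write $s(y_i)=[y_i]+\zeta_i$ with $\zeta_i=V\eta_i$. We claim that the image of $\zeta_i$ at length $l$ lies in $I_c(c+1)$. This is clear for $l=1$. Assume it at length $l$, for all $i$.

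We have $Fs(y_i)=s(y_i)^p+ps(\delta_i)$ and $\zeta_i^p=p^{p-1}V(\eta_i^p)$. As $W(B_0)$ has no $p$-torsion, it follows that
\begin{equation}\label{eta}
\eta_i=s(\delta_i)+\sum_{h=1}^{p-1}\frac1p\binom ph[y_i]^{p-h}\zeta_i^h+p^{p-2}V(\eta_i^p).
\end{equation}
We read this at length $l$. Put $J(b)=\sum_jp^j[t]^{-b-cj}W_l(\OO_0)$, so that $\RR_c\subset J(c)$ and $pJ(b+c)\subset J(b)$. The vectors $[y_i]$, $\zeta_i$ and $s(y_i)$ lie in $[t]^{-1}\RR_c$. Hence the first term of \eqref{eta} lies in $J(2c)$, and the second in $J(p+c)$. At length $l-1$, the hypothesis gives
$$\eta_i\in\sum_jp^j[t]^{-p(c+1+cj)}W_{l-1}(\OO_0).$$
So $V(\eta_i^p)\in J(p(c+1))$, and the third term lies in $J(p+2c)$. Thus $\eta_i\in J(p+2c)$ at length $l$. Since $p+2c+cj\leq p(c+1+cj)$, applying $V$ gives $\zeta_i\in I_c(c+1)$ at length $l+1$. This proves the claim.

Now $s(y_1)\in[t]^{-1}(1+I_c(c))$, so $s(t)\in[t]\RR_c$ and $s(ty_i)\in\RR_c$. The ring $\OO$ is a localization of $W[t,ty_2,\dots,ty_m]$. An element of $\RR_c$ whose first component is a unit of $\OO_0$ is invertible in $\RR_c$. This gives i).
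\end{proof}

From now on $c$ denotes such an integer.

\begin{corollary}\label{poles}
If $l\geq2$ and $f$ is a function of degree $d$, then at every closed point of $D$
$$s(f)\in\sum_{j=0}^{l-2}p^j\fil_{N(d+(c+1)(j+1))\Delta}.$$
\end{corollary}

\begin{proof}
We have $s(t)\in[t]+I_c(c)\subset[t](1+I_{c+1}(c+1))$. Since $t^df\in\OO$, we get $s(f)\in[t]^{-d}\RR_{c+1}$. It remains to note that $p^{l-1}V=0$ and that $[t]^{-b}W_l(\OO_0)=\fil_{Nb\Delta}$.
\end{proof}

\section{Exponential sums}

In this section $X$ is any smooth projective geometrically connected variety of dimension $n\geq1$ over $k$, and $D$ is a reduced divisor with affine complement $U$. The singularities of $D$ are arbitrary. Let $\Theta$ be the sheaf of vector fields on $X$ which preserve the ideal of $D$.

A vector $a\in W_l(\Gamma(U,\OO_U))$ defines an Artin--Schreier--Witt covering $Fb-b=a$. Together with $\psi$, this gives a lisse $\bar\Q_\ell$-sheaf $\LL_a$ of rank one, $\ell\neq p$, whose trace at $P$ is $\psi(\Tr a(P))$ \cite[Sommes trig.]{sga}.

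\begin{definition}
The vector $a$ is {\it steep} if there is an effective divisor $E$ with support $D$ such that, at every closed point $z$ of $D$:

a) $a\in\fil_{pE-2D}+\sum_{j\geq1}F^j\fil_{E-D}$;

b) $\omega_a(\theta)=1$ for some $\theta\in\Theta(-E)_z$.
\end{definition}

By b), the scheme of zeros of $\omega_a$ in $U$ is closed in $X$, and so it is finite.

\begin{theorem}\label{witt}
Let $a$ be steep, and let $Z$ be the scheme of zeros of $\omega_a$ in $U$. Then $H^i_c(U\otimes\bar k,\LL_a)$ vanishes for $i\neq n$. For $i=n$ it is pure of weight $n$ and has dimension $\deg Z$. In particular
$$\left|\sum_{P\in U(k_\nu)}\psi(\Tr a(P))\right|\leq\deg Z\cdot q^{\frac{n\nu}2}.$$
\end{theorem}

\begin{remark}
One cannot replace $pE-2D$ by $pE$. On the affine line, with $l=1$ and $r$ prime to $p$, the function $x^{pr}-x^r$ would then qualify, with $E=r\cdot\infty$. But its sheaf is trivial.
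\end{remark}

Steepness is preserved by extension of scalars. In the proof we work over $\bar k$, and we write $\omega=\omega_a$. Locally on $X$, we let $t_1,t_2,\dots$ be equations of the components of $D$. We let $t=\prod t_i$, and we let $\varrho$ be the monomial in the $t_i$ which defines $E$. By a), the form $\varrho^p\omega$ is regular.

\subsection{A vector field}
The fields given by b) are only local. We combine them by Jouanolou's device. Let $\mathcal G$ be the coherent sheaf of pairs $(\theta,h)\in\Theta(-E)\oplus\OO_X$ such that $\omega(\theta)-h\in\OO_X(-D)$. The projection $\mathcal G\to\OO_X$ is onto: use $(0,1)$ on $U$, and b) along $D$. Choose global sections $(\theta_i,h_i)$, $0\leq i\leq r$, which generate some twist of $\mathcal G$. The $h_i$ have no common zero. Put
$$Y=\Big\{(x,\lambda)\in X\times\PP^r:\ \sum\lambda_ih_i(x)\neq0\Big\},\qquad\theta=\frac{\sum\lambda_i\theta_i}{\sum\lambda_ih_i}.$$
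The projection $x:Y\to X$ is a locally trivial bundle of affine spaces. The vector field $\theta$ on $Y$ is tangent to the fibres of $Y\to\PP^r$, and
\begin{equation}\label{theta}
\theta(\OO_Y)\subset\varrho\,\OO_Y,\qquad\theta(t_i)\in\varrho\, t_i\OO_Y,\qquad\omega(\theta)\in1+t\,\OO_Y .
\end{equation}
It follows that $\theta(\varrho^i\OO_Y)\subset\varrho^{i+1}\OO_Y$. For a function $g$ on $X$, define the truncated flow
$$\Phi_T(g)=\sum_{i=0}^{p-1}\frac{\theta^i(g)}{i!}\,T^i .$$
The coefficient of $T^i$ is divisible by $\varrho^i$. By the Leibniz rule, $\Phi_T$ is therefore a ring homomorphism modulo $\varrho^p$.

Let $\mathfrak a\subset\OO_Y$ be the ideal generated by $\varrho^p$ and the $\theta(g)$, $g\in\OO_X$. It is the unit ideal on $Y^\circ=x^{-1}(U)$. Let $x_1,\dots,x_n$ be local \'etale coordinates on $X$. Near a point above $D$, the function $\omega(\theta)$ is a unit and $\varrho^p\omega$ is regular, so $\mathfrak a=(\theta x_1,\dots,\theta x_n)$. There we also have
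\begin{equation}\label{higher}
\theta^i(x_j)\in\varrho^{i-1}\mathfrak a\qquad(i\geq1).
\end{equation}
Indeed $\theta(\OO_Y)\subset\mathfrak a$. Writing $\theta x_j=\varrho g_j$, we get $\theta^2x_j=(\theta\varrho/\varrho)\,\theta x_j+\varrho\,\theta g_j\in\varrho\mathfrak a$. Hence $\theta(\varrho^i\mathfrak a)\subset\varrho^{i+1}\mathfrak a$, and \eqref{higher} follows.

Let $Y'\to Y$ be the blowing up of $\mathfrak a$. It is an isomorphism over $Y^\circ$. We still write $x$ for the map $Y'\to X$, and we put $\partial Y'=Y'\setminus Y^\circ$.

\subsection{A tube around the flow lines}

\begin{lemma}\label{tube}
There are a smooth separated morphism $\pi:G\to Y'$ of finite type and relative dimension $n$, a section $e$ of $\pi$, and a morphism $x':G\to X$ with $x'\circ e=x$, having the following properties. For a function $g$ on $X$, write $g$ for its pull-back by $x\circ\pi$ and $g'$ for its pull-back by $x'$.

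i) The map $(\pi,x')$ identifies $\pi^{-1}(Y^\circ)$ with $Y^\circ\times U$.

ii) Every geometric fibre of $\pi$ above $\partial Y'$ is an affine space. On a neighbourhood of the fibre there is a function $u$, which restricts to a coordinate of this affine space, such that
$$g'\equiv\Phi_u(g)\pmod{\varrho^p}$$
for all $g$ regular near the corresponding point of $D$. The quotients $t_i'/t_i$ are units on this neighbourhood.

iii) Let $\NN$ be the normal bundle of $e$, which over $Y^\circ$ is the pull-back of the tangent bundle of $U$. Then $\omega$ extends to a section of $\NN^\vee$ without zeros on $\partial Y'$.
\end{lemma}

\begin{proof}
Cover $\partial Y'$ by small affine open sets $S$. We may assume that $x(S)$ lies in an affine open set $X_1\subset X$ with \'etale coordinates $x_1,\dots,x_n$, that \eqref{higher} holds on $S$, and that $\mathfrak a\OO_S$ is generated by $\alpha=\theta x_1$. Write
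$$\varrho^p=\alpha\beta,\qquad\Phi_T(x_j)=x_j+\alpha\Psi_j(T).$$
By \eqref{higher}, the coefficient of $T^i$ in $\Psi_j$ is divisible by $t^{i-1}$, and $\Psi_1=T+\cdots$. The inverse series of $\Psi_1$ has the same two properties. Since $\beta$ divides a power of $t$, a long enough truncation $\sigma$ of this series satisfies
$$\sigma\circ\Psi_1\equiv\Psi_1\circ\sigma\equiv T\pmod\beta .$$

Consider the $S$-morphism from $S\times\A^n$ to itself which sends $(w,v_2,\dots,v_n)$ to
\begin{equation}\label{chart}
x_1'=x_1+\alpha w,\qquad x_j'=\Phi_{\sigma(w)}(x_j)+\varrho^pv_j\quad(2\leq j\leq n).
\end{equation}
It is an isomorphism over $S\cap Y^\circ$. Pull back along it the \'etale map $S\times X_1\to S\times\A^n$. Over $t=0$ the formulas \eqref{chart} reduce to $x'_j=x_j$. So over $t=0$ the pulled back map has the section $x'=x$, whose image is open and closed. Remove the complement of this image in the locus $t=0$, and call the result $G_S$. It is \'etale over $S\times\A^n$, and isomorphic to it over $t=0$. Over $S\cap Y^\circ$ it is the product with $X_1$.

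We characterize $G_S$ by a property free of choices. Let $S'$ be an $S$-scheme on which $t$ is not a zero divisor. Then a morphism $x':S'\to X_1$ factors through $G_S$, necessarily in a unique way, if and only if

\smallskip
$(*)$\quad locally on $S'$ there is a function $u$ with $g'\equiv\Phi_u(g)\pmod{\varrho^p}$ for all $g$.
\smallskip

\noindent On $G_S$ itself take $u=\sigma(w)$. The two sides of $(*)$ are homomorphisms modulo $\varrho^p$. They agree on the $x_j$, and they agree modulo the nilpotent element $t$. Since the coordinates are \'etale, they are equal. Conversely assume $(*)$. Then $w=(x_1'-x_1)/\alpha$ is regular and congruent to $\Psi_1(u)$ modulo $\beta$. So $\sigma(w)\equiv u$ modulo $\beta$, and $\Phi_{\sigma(w)}(x_j)\equiv\Phi_u(x_j)$ modulo $\alpha\beta$. Thus \eqref{chart} defines regular functions $v_j$. The resulting morphism lands in $G_S$, because $x'\equiv x$ modulo $t$.

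By this characterization the $G_S$ glue, with each other and with $Y^\circ\times X$, to a scheme over $Y'\times X$. The part above $S\times X_1$ is $G_S$. The part above the complement of the graph of $x|_{\partial Y'}$ is $Y^\circ\times X$. So this scheme is separated and of finite type. By $(*)$ and \eqref{theta}, the function $t_i'/t_i$ is regular on $G_S$ and congruent to $1$ modulo $t$. Hence $Y^\circ\times D$ is a closed subset. We remove it and obtain $G$. The choice $x'=x$, $u=0$ gives the section $e$. Since $\sigma(w)\equiv w$ modulo $t$, assertions i) and ii) are proved.

In the chart \eqref{chart}, the section $e$ is given by $w=v_2=\dots=v_n=0$. So $\NN$ has the basis $\theta,\ \varrho^p\partial/\partial x_2,\dots,\ \varrho^p\partial/\partial x_n$. The form $\omega$ takes regular values on this basis, and $\omega(\theta)\equiv1$ modulo $t$. This proves iii).
\end{proof}

\subsection{The Witt vector on the tube}

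\begin{lemma}\label{taylor}
The vector $a'-a$ on $Y^\circ\times U$ extends to a section of $W_l(\OO_G)$. Its restriction to a fibre above $\partial Y'$ is $(0,\dots,0,u)$.
\end{lemma}

\begin{proof}
Let $A$ be the local ring of $G$ at a closed point above $z\in D$. Call {\it monomial} a function $g$ which is a unit of $\OO_{X,z}$ times a product of integral powers of the $t_i$. By \eqref{theta}, $\theta^i(g)/g$ is divisible by $\varrho^i$. So $g\mapsto\Phi_u(g)/g$ is multiplicative modulo $\varrho^p$. Applying lemma \ref{tube} ii) to the units and to the $t_i$, we get for every monomial
\begin{equation}\label{mono}
g'/g\equiv\Phi_u(g)/g\pmod{\varrho^pt^{-1}A}.
\end{equation}
In particular $g'=g(1+\varepsilon)$ with $\varepsilon\in\varrho A$.

Every element of $\OO_{X,z}$ is a sum of two units. Treating the components one after the other, we see that every element of $\fil_M$ is a finite sum of vectors $V^j[g]\in\fil_M$ with $g$ a monomial, when $M$ is supported on $D$. Let $b=V^j[g]$ be such a vector, and put $m=l-1-j$. Write $[1+\varepsilon]-[1]=(c_0(\varepsilon),c_1(\varepsilon),\dots)$, with $c_h\in\varepsilon\Z[\varepsilon]$. Then
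$$b'-b=(0,\dots,0,\ g\,c_0(\varepsilon),\ g^pc_1(\varepsilon),\dots,\ g^{p^m}c_m(\varepsilon)).$$

If $M=E-D$, all these components lie in $tA$. So the terms of a) which lie in some $F^j\fil_{E-D}$ contribute an element of $W_l(tA)$ to $a'-a$. They contribute nothing to $\omega$.

Now let $M=pE-2D$. For $h<m$, the polar divisor of $g^{p^h}$ is at most $M/p$, hence at most $E-D$. So all the components but the last lie in $tA$. We claim that
\begin{equation}\label{last}
g^{p^m}c_m(\varepsilon)-\sum_{i=1}^{p-1}\frac{u^i}{i!}\,\theta^{i-1}\big(\omega_b(\theta)\big)\ \in\ tA .
\end{equation}
Since $g^{p^m}\in t^2\varrho^{-p}A$, we only need to know $c_m(\varepsilon)$ modulo $\varrho^pt^{-1}$. If $m=0$, then $c_0=\varepsilon$ and $\omega_b(\theta)=\theta g$, so \eqref{last} follows from \eqref{mono}. If $m\geq1$, the ghost equation gives $p^mc_m\equiv(1+\varepsilon)^{p^m}-1$ modulo $\varepsilon^p$. Therefore
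$$c_m(\varepsilon)\equiv\sum_{i=1}^{p-1}(-1)^{i-1}\frac{\varepsilon^i}{i}\pmod{(p,\varepsilon^p)} ,$$
which is the truncated logarithm of $1+\varepsilon$. Modulo $T^p$, the truncated logarithm of $\Phi_T(g)/g$ equals $\sum_{i=1}^{p-1}\theta^{i-1}(\theta g/g)\,T^i/i!$. Indeed both vanish at $T=0$, and both have derivative $\Phi_T(\theta g/g)$ modulo $T^{p-1}$. The coefficients of the higher powers of $T$ are divisible by $\varrho^p$. Finally $\theta$ kills $g^{p^m}$, and $\omega_b(\theta)=g^{p^m}\theta g/g$. With \eqref{mono}, this proves \eqref{last}.

Adding up the terms of $a$, we obtain
$$a'-a\equiv\Big(0,\dots,0,\ \sum_{i=1}^{p-1}\frac{u^i}{i!}\,\theta^{i-1}(\omega(\theta))\Big)\pmod{W_l(tA)}.$$
By \eqref{theta}, the last component lies in $u+tA$.
\end{proof}

\subsection{Proof of theorem \ref{witt}}
Put $\LL=\LL_a$ and $\Lambda=\bar\Q_\ell$. We omit Tate twists. By lemma \ref{taylor}, the sheaf $\HH=\LL_{a'-a}$ is lisse on $G$. It extends $x^*\LL^{-1}\boxtimes\LL$, and $e^*\HH=\Lambda$. On a fibre above $\partial Y'$ it is the Artin--Schreier sheaf of a coordinate, which has no cohomology with compact supports. If $j$ denotes the inclusion of $Y^\circ$ in $Y'$, we deduce
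$$R\pi_!\HH=j_!(x^*\LL^{-1})\otimes R\Gamma_c(U,\LL).$$
Now $Y'\to Y$ is proper and is an isomorphism over $Y^\circ$, and $Y\to X$ is a bundle of affine spaces. Hence
\begin{align*}
H^*(Y',R\pi_!\HH)&=H^*_c(U,\LL^{-1})\otimes H^*_c(U,\LL),\\
H^*(Y^\circ,R\pi_!\HH)&=H^*(U,\LL^{-1})\otimes H^*_c(U,\LL),
\end{align*}
and restriction from $Y'$ to $Y^\circ$ forgets the supports in the first factor.

Since $e$ is a section of a smooth morphism, we have $e^!\HH=\Lambda[-2n]$. This gives a Gysin class $\gamma\in H^{2n}(Y',R\pi_!\HH)$, compatible with base change \cite[Cycle]{sga}. Over $Y^\circ$, the pair $(\pi,e)$ is the pull-back of the first projection $U\times U\to U$ with its diagonal section. So $\gamma$ restricts to the class of the diagonal. This is the canonical tensor of the Poincar\'e duality between $H^*(U,\LL^{-1})$ and $H^*_c(U,\LL)$.

As this tensor lifts to $\gamma$, the map $H^*_c(U,\LL^{-1})\to H^*(U,\LL^{-1})$ is onto. The same holds for $\LL$, because $-a$ is steep. By duality, both maps are then bijective. Since $U$ is affine, $H^i(U,\LL)$ vanishes for $i>n$ and $H^i_c(U,\LL)$ vanishes for $i<n$. So only $H^n_c(U,\LL)=H^n(U,\LL)$ remains. It is pure of weight $n$ by \cite[3.3.6]{del2}.

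It remains to find the Euler characteristic $\chi$ of $\LL$. Restriction to $e$ gives a map $R\pi_!\HH\to\Lambda$. Its source is an extension by zero, so this map is determined by its restriction to $Y^\circ$. It is therefore the pull-back of the similar map on $X$ defined by the diagonal of $U$. On cohomology it induces the cup product
$$H^*_c(U,\LL^{-1})\otimes H^*_c(U,\LL)\to H^*(X,\Lambda),$$
followed by $x^*$. Hence it sends $\gamma$ to $\chi\cdot x^*[\mathrm{pt}]$. By the self-intersection formula, the image of $\gamma$ is also $c_n(\NN)$. (This formula holds for a section of a smooth morphism over any base, by deformation to the normal bundle.)

By lemma \ref{tube} iii), the section $\omega$ of $\NN^\vee$ vanishes only on $x^{-1}(Z)\subset Y^\circ$. Near this set it is the pull-back of the section $\omega$ of $\Omega^1_U$. Its localized top Chern class is thus the pull-back of the class of $Z$, and $c_n(\NN^\vee)=\deg Z\cdot x^*[\mathrm{pt}]$.

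Finally $x^*[\mathrm{pt}]\neq0$. Indeed $X$ and $Y$ have the same cohomology, and that of the smooth variety $Y$ injects into that of its modification $Y'$. We conclude that $\chi=(-1)^n\deg Z$. The bound follows from the trace formula. \qed

\section{Estimation of the differential at infinity}

We return to the notations of sections 1 and 2, and we assume $l\geq2$. In particular $t$ is again a local equation of $\Delta$. The {\it coefficients} of a rational form at $z$ are its coordinates in a basis $dx_1,\dots,dx_n$ of $\Omega^1_{X,z}$.

\begin{definition}
A form on $U$ has {\it growth} $\rho\in\Z$ if, at every closed point $z$ of $D$, the $\OO_{X,z}$-module generated by its coefficients contains $t^{-\rho}$.
\end{definition}

\begin{lemma}\label{crit}
Let $f$ be a function of degree $d$. Suppose that $\xi^{l-1}(d\bar f)$ has growth $w$, with $pw\geq N(d+2c+3)$. Then $s(f)$ is steep.
\end{lemma}

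\begin{proof}
Since $N\geq p$, we have $w\geq3$. Take $E=(w-1)\Delta$. By lemma \ref{xi} and the hypothesis, there is a vector field $\theta$ divisible by $t^w$ with $\omega_{s(f)}(\theta)=1$. It lies in $\Theta(-E)$, which gives b).

For a) we use corollary \ref{poles}. The term $j=0$ lies in $\fil_{pE-2D}$, because
$$pw-N(d+c+1)\geq2N\geq p+2 .$$
Terms with $j\geq1$ occur only if $l\geq3$, and then
$$\frac{N(d+(c+1)(j+1))}{p^j}\leq\frac{N(d+2c+2)}p\leq w-\frac Np\leq w-2 .$$
By \eqref{pfil}, these terms lie in $F^j\fil_{E-D}$.
\end{proof}

\begin{proposition}\label{ord}
Assume that $\phi$ is ordinary. If $d\bar f$ has growth $\rho$, then $\xi^{l-1}(d\bar f)$ has growth $N(\rho-c)$. Its number of zeros in $U$, counted with multiplicities, is $N^n$ times that of $d\bar f$.
\end{proposition}

\begin{proof}
In local coordinates,
$$\xi^{l-1}(d\bar f)=\sum_j(\partial_j\bar f)^N\eta_j,\qquad\eta_j=\xi^{l-1}(dx_j).$$
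At a point of $D$, let $(\eta_j^\vee)$ be the dual basis of rational vector fields. By proposition \ref{order} ii), the fields $t^{cN}\eta_j^\vee$ are regular. If $t^{-\rho}=\sum h_j\partial_j\bar f$, then our form takes the value $t^{-N(\rho-c)}$ on the regular field $t^{cN}\sum h_j^N\eta_j^\vee$.

The zeros of $d\bar f$ in $U$ form a closed subset of $X$, so they are finite in number. At such a zero, the $\eta_j$ form a basis and the $\partial_j\bar f$ form a regular sequence. Raising each term of this sequence to the power $N$ multiplies the colength by $N^n$.
\end{proof}

We now show that these growth conditions usually hold. A property holds for {\it general} $f$ of degree $d$ if it holds whenever $\bar f$ lies in a certain dense open subset of the affine space attached to $\Gamma(X,\OO(d\Delta))$. Here we allow $k$ to be replaced by a finite extension, which does not change $c$.

\begin{proposition}\label{general}
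Assume that $\Delta$ is very ample.

i) For $d\geq1$ and general $f$ of degree $d$, the form $d\bar f$ has growth $d+1-n$.

ii) For any $\phi$ and $l$ there is a constant $C$ such that, for $d\geq1$ and general $f$ of degree $d$, the form $\xi^{l-1}(d\bar f)$ has growth $Nd-C$.
\end{proposition}

\begin{proof}
We use the Brian\c con--Skoda theorem \cite{ls}: if an ideal $J$ of a regular local ring has $n$ generators, then the integral closure of $J^n$ is contained in $J$. Let $X'\to X$ be proper and birational, and let $J\subset\OO_{X,z}$ have $n$ generators. If $t^r\in J\OO_{X'}$ at all points above $z$, then $t^r$ is integral over $J$, and so $t^{nr}\in J$.

Let $\MM\subset\Omega^1_X$ be the subsheaf generated locally by $t\Omega^1_X$ if $p$ divides $d$, and by $t\Omega^1_X$ and $dt$ otherwise. For $\bar f=g/t^d$, the form
$$\sigma=t^{d+1}d\bar f=t\,dg-d\cdot g\,dt$$
is the local expression of a global section of $\MM((d+1)\Delta)$. Since $d\Delta$ is very ample, the values of $g$ and $dg$ at a point can be prescribed. So these sections generate the sheaf. Choose $X'\to X$ proper and birational, an isomorphism over $U$, such that the image $\MM'$ of $\MM$ in the pull-back $\Omega'$ of $\Omega^1_X$ is locally free. Then $t\Omega'\subset\MM'\subset\Omega'$. Only two pairs $(X',\MM')$ are needed as $d$ varies.

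The boundary $X'\setminus U$ has dimension $n-1$, and $\MM'$ has rank $n$. So a general $\sigma$ does not vanish on the boundary as a section of $\MM'$. Near a boundary point there is then a linear form $\lambda$ on $\MM'$ with $\lambda(\sigma)=1$. The form $t\lambda$ is regular on $\Omega'$ and takes the value $t$ on $\sigma$. By the first paragraph, the ideal of the coefficients of $\sigma$ at a point of $D$ contains $t^n$. This is i).

For ii), consider the bundle of lines in $\MM'$. Let $\Gamma$ be the closure of the set of lines above $U$ which are killed by $\xi^{l-1}$. Where the rank of $\xi^{l-1}$ is $r$, the fibres of this set have dimension $n-r-1$. So $\dim\Gamma\leq n-1$ by lemma \ref{xi} ii), and the part of $\Gamma$ above the boundary has dimension at most $n-2$. Lying on a given line at a given point imposes $n-1$ linear conditions on $\sigma$. Hence, near the boundary, the line spanned by a general $\sigma$ avoids $\Gamma$.

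Fix $r_1$ such that the forms $t^{r_1}\xi^{l-1}(dx_j)$ are regular along $D$. Let $\sum w_jdx_j$ be a local generator of the tautological line. Outside $\Gamma$, the form $t^{r_1}\sum w_j^N\xi^{l-1}(dx_j)$ vanishes only where $t=0$. By the Nullstellensatz, the ideal of its coefficients contains a fixed power $t^{r_2}$ there. The integers $r_1,r_2$ can be chosen independently of $d$. Pull back by $\sigma$ and apply the first paragraph. We find that the coefficients of $t^{r_1+N(d+1)}\xi^{l-1}(d\bar f)$ generate an ideal containing $t^{nr_2}$. This proves ii), with $C=nr_2$.
\end{proof}

\section{Bounds}

Recall the setting. The scheme $\XX$ is smooth and projective over $W$, of relative dimension $n$, and $\UU$ is the complement of an ample divisor $\DD$. The lift of Frobenius $\phi$ defines the lift of points $\tau$, and $c$ is the integer of proposition \ref{order}. For $f\in B$, let $\mu(f)$ be the number of zeros of $d\bar f$ in $U\otimes\bar k$, counted with multiplicities. We say that $L(f,T)$ is {\it pure of degree $b$} if $L(f,T)^{(-1)^{n-1}}$ is a polynomial of degree $b$ whose reciprocal roots all have modulus $q^{n/2}$.

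\begin{theorem}\label{main}
Assume that $\phi$ is ordinary. Let $f$ be a function of degree $d$ such that $d\bar f$ has growth $\rho$, with
$$p(\rho-c)\geq d+2c+3 .$$
Then, for every $l\geq2$ and every $\psi$ of order $p^l$, the function $L(f,T)$ is pure of degree $p^{n(l-1)}\mu(f)$. In particular, for all $\nu\geq1$,
$$\left|\sum_{P\in U(k_\nu)}\psi\big(\Tr f(\tau(P))\big)\right|\leq p^{n(l-1)}\,\mu(f)\,q^{\frac{n\nu}2},$$
and no smaller constant is valid for all $\nu$.
\end{theorem}

\begin{proof}
By proposition \ref{ord} and lemma \ref{crit}, the vector $s(f)$ is steep, and its differential has $N^n\mu(f)$ zeros. Theorem \ref{witt} and the trace formula give the assertion on $L(f,T)$, and the bound. Divide the reciprocal roots by $q^{n/2}$. By Dirichlet's approximation theorem, their $\nu$-th powers are all arbitrarily close to $1$ for suitable $\nu$. So the constant cannot be lowered.
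\end{proof}

On abelian varieties the lift has no poles. The hypothesis then follows from the usual one over finite fields, and the constant is explicit. For $n=1$ these are the sums studied in \cite{vw1}.

\begin{corollary}\label{abelian}
Let $\XX$ be the canonical lift of an ordinary abelian variety, with the lift of points of example \ref{exab}, and assume that $\Delta$ is smooth. Let $f$ be a function of degree $d$ prime to $p$, with $(p-1)d\geq3$. Suppose that its leading term, a section of $\OO(d\Delta)|_\Delta$, vanishes transversally. Then for every $l\geq2$ the function $L(f,T)$ is pure of degree
$$B_f=p^{n(l-1)}\,(1+d+\dots+d^n)\,(\Delta^n),$$
and $|S_\nu(f)|\leq B_f\,q^{n\nu/2}$.
\end{corollary}

\begin{proof}
Here $c=0$. Write $\bar f=g/t^d$ near a point of $\Delta$, so that $t^dd\bar f=dg-d\cdot g\,dt/t$. Either $g$ is a unit, or $(t,g)$ is part of a system of coordinates. In both cases $d\bar f$ has growth $d$ at this point, and it does not vanish there as a section of $\Omega^1_X(\log\Delta)(d\Delta)$. So theorem \ref{main} applies with $\rho=d$, and $\mu(f)$ is the top Chern number of this bundle. Since $\Omega^1_X$ is trivial, the residue sequence gives $c_i(\Omega^1_X(\log\Delta))=\Delta^i$. Hence $\mu(f)=\sum_{i=0}^n d^{n-i}(\Delta^n)$.
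\end{proof}

On an arbitrary variety, one lift and one open set of functions serve for all the Galois rings at once.

\begin{corollary}\label{every}
For every $\XX$ there are a divisor $\DD$, a lift $\phi$ and an integer $d_0$ with the following property. If $d\geq d_0$, then a general function of degree $d$ satisfies the conclusions of theorem \ref{main} for all $l\geq2$ simultaneously.
\end{corollary}

\begin{proof}
Take the lift of example \ref{exgen}. By proposition \ref{general} i) we can use $\rho=d+1-n$. The inequality of theorem \ref{main} then holds for $d\geq2n+4c+1$.
\end{proof}

Finally, we may prescribe the open set in advance, as is done for curves in \cite{bla}, and take any lift of Frobenius on it.

\begin{theorem}\label{any}
Let $\DD$ be a hyperplane section of $\XX$, let $\phi$ be any lift of Frobenius on its complement, and let $l\geq2$. If $d$ is large enough and $f$ is a general function of degree $d$, then $L(f,T)$ is pure. Its degree is the number of zeros of $\xi^{l-1}(d\bar f)$ in $U\otimes\bar k$, counted with multiplicities.
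\end{theorem}

\begin{proof}
For large $d$ we have $p(Nd-C)\geq N(d+2c+3)$. Apply proposition \ref{general} ii), lemma \ref{crit} and theorem \ref{witt}.
\end{proof}

\end{document}
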